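# QUASI-COMMUTATIVE COCHAINS AND p-ADIC HOMOTOPY TYPE WITHOUT OPERADS

Claude

*Autonomous unpublished manuscript*

This article gives a short proof of the main theorem of M. Karoubi's paper [7]. To a simplicial set X and a coherent commutative ring k, Karoubi attaches a differential graded algebra $\mathcal D^*(X)$, together with a subcomplex $\mathcal D^*(X)\,\bar\otimes\,\mathcal D^*(X)$ of its tensor square on which the product is strictly commutative. His result has two parts.

1) The algebra $\mathcal D^*(X)$ is quasi-isomorphic to the usual cochain algebra, and it is **quasi-commutative**. More precisely, it satisfies the five axioms of [7, 2.1] (Theorems 2.5 and 3.3 below).

2) For $k=\mathbf F_p$, this structure determines the homotopy type of a connected, nilpotent, p-complete space of finite type ([7, 7.17], Theorem 5.5 below).

Here is an outline of the argument. The elements of $\mathcal D^*(X)$ are built from step functions $Y_s$, $s\in\mathbf Z$, and they commute when they involve different indices s. We write down a natural homotopy which moves every index to a prescribed one and introduces no other. Applied to a tensor, with a new index for each factor, it gives the essential axiom of 1).

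For 2), we keep only the functor $n\mapsto \mathcal D^*(X)^{\bar\otimes n}$ on finite sets. Its dual is equivalent to the functor $M(X):n\mapsto C_*(X^n)$. If K is finite and the homotopy groups of Z are finite p-groups, every morphism $M(K)\to M(Z)$ is homotopic to a linear combination of actual maps $f_1,\dots,f_m:K\to Z$. Now **if each $f_i$ kills a homology class $u_i$, the combination kills $u_1\times\dots\times u_m$**. So a morphism which is injective on the homology of all powers yields a map which is injective in homology. A passage to the limit finishes the proof.

In [7], part 2) rests on the rectification theorem of Kriz and May [8] and on two theorems of Mandell [9], [10]. A proof avoiding $E_\infty$-algebras is asked for in [7, 7.20]. The later model of Richter and Sagave [15] also relies on Mandell's work. The most economical proof of [9] known to us, by Burklund and Subramanian [4], uses Dyer–Lashof operations, the homotopy of free $E_\infty$-algebras and the Eilenberg–Moore theorem. Of these we need only the last, together with the basic properties of the Bousfield–Kan tower. Unlike [4] and [9], we obtain no full faithfulness statement.

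The closest earlier work is that of S. Podkorytov [12], to whom the use of $M(X)$ to detect homotopy types is due. Building on Anderson [1] and Arone [2], he deduces a pointed form of our Theorem 4.3 from Shipley's convergence theorem [16]. He concludes that the chains on smash powers determine a *finite* complex whose homotopy groups are *finite p-groups*. His argument composes maps in both directions and needs both hypotheses. The cross product argument above needs only one direction, and this is what allows us to remove them. Tensor powers serve a related purpose in his algebraic note [13]. Finally, the homotopy of 2.4 is modelled on the translation homotopy of [7, 8.7–8.10], used there for finite simplicial complexes. The new point is its compatibility with degeneracies.

Part 1) is proved in § 2 and § 3, and part 2) in § 4 and § 5. The case $k=\mathbf Z$ is discussed in 5.6 and 5.7.

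## 1. Quasi-commutative algebras and functors on finite sets.

A space is a simplicial set. It is finite if it has finitely many non-degenerate simplices. Chains and cochains are unnormalized, and the Koszul sign rule is in force. We write Fin for the category of the sets $\{1,\dots,n\}$, $n\ge0$, and all maps between them.

**1.1. DEFINITION** [7, 1.1]. Let A be a unital differential graded algebra (DGA) with product $\mu$. Let $A\bar\otimes A$ be a subcomplex of $A\otimes A$ which contains $1\otimes A$ and is stable under the exchange $\tau$ of the factors. Write $A_{ij}\subset A^{\otimes n}$ for the image of the tensor product having $A\bar\otimes A$ in the places $i,j$ and A elsewhere, and put $A^{\bar\otimes n}=\bigcap_{i<j}A_{ij}$. The algebra is *quasi-commutative* (a QDGA) if:

α) $\mu\tau=\mu$ on $A\bar\otimes A$;

β) $(\mu\otimes1)(A^{\bar\otimes3})\subset A\bar\otimes A$;

γ) the inclusions $A^{\bar\otimes n}\subset A^{\otimes n}$ are quasi-isomorphisms.

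A morphism of QDGAs is a morphism of DGAs preserving the subcomplexes $A\bar\otimes A$.

**1.2. LEMMA.** *Let k be a field or $\mathbf Z$. For a flat QDGA A, the complexes $A^{\bar\otimes n}$ form a functor on* Fin. *A quasi-isomorphism of flat QDGAs induces a quasi-isomorphism of these functors.*

*Proof.* For $f:\{1,\dots,n\}\to\{1,\dots,l\}$, define $f_*:A^{\otimes n}\to A^{\otimes l}$ by putting in place j the product, in increasing order, of the factors indexed by $f^{-1}(j)$. On $A^{\bar\otimes n}$ the order is immaterial, since α) allows us to exchange adjacent factors. Hence $(gf)_*=g_*f_*$ there.

It remains to see that $f_*$ preserves the reduced powers, and it suffices to check this on generators of Fin. It is clear for a permutation and for the insertion of a factor 1. For the multiplication of the first two factors it follows from β). Indeed, by flatness, $A_{12}\cap A_{1j}\cap A_{2j}$ is $A^{\bar\otimes3}$ tensored with the other factors.

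The last assertion follows from flatness and γ). ∎

## 2. The algebra $\mathcal D^*(X)$ and its comparison with cochains.

In 2.1–2.3 we recall the construction of [7], with the verifications that we need.

**2.1.** Let $E^0$ be the algebra of functions $\mathbf Z\to k$ which are constant near $-\infty$ and near $+\infty$. Let $E^1$ be the module of finitely supported functions. The formulas

$$df(x)=f(x+1)-f(x),\qquad (f\omega)(x)=f(x)\omega(x),\qquad(\omega f)(x)=\omega(x)f(x+1)$$

make $E=E^0\oplus E^1$ a DGA. It has the basis $1,Y_s,dY_s$ ($s\in\mathbf Z$), where $Y_s$ is the characteristic function of $\{x\le s\}$. The non-zero products of the $Y$'s and $dY$'s are

$$Y_uY_s=Y_{\min(u,s)},\qquad Y_u\,dY_s=dY_s\ \ (u\ge s),\qquad dY_s\,Y_u=dY_s\ \ (u>s).$$

In particular, basis elements with different indices commute.

Define unital chain maps $\varepsilon:E\to k$ and $\vartheta:E\to E\otimes E$ by $\varepsilon(Y_s)=1$ and $\vartheta(Y_s)=Y_s\otimes Y_s$. They are multiplicative: this is read from the table for the pairs $(Y_u,Y_s)$ and $(Y_u,dY_s)$, and follows for the other pairs by applying d. Moreover $\vartheta$ is coassociative with counit $\varepsilon$. The span I of the $Y_s$ and $dY_s$ is a differential ideal, and $\vartheta(I)\subset I\otimes I$.

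**2.2.** We therefore have a simplicial DGA

$$D_r=E^{\otimes(r+1)}/I^{\otimes(r+1)},$$

whose i-th face and degeneracy apply $\varepsilon$ and $\vartheta$ to the i-th factor. This is $\mathcal D^*(\Delta_r)$ in [7, 2.8]. A basis of $D_r$ is given by the **monomials**, that is, the tensor products of basis elements of E with at least one factor equal to 1. The **support** of a monomial is the set of indices s occurring in it. From 2.1 we see that:

a) The differential and the simplicial operators do not enlarge supports. The support of a product lies in the union of the supports.

b) Monomials with disjoint supports commute in the graded sense.

The monomials supported in $S\subset\mathbf Z$ thus span a simplicial sub-DGA ${}_SD$. It has two further properties.

c) The unit $k\to{}_SD_r$ is a homotopy equivalence. Indeed, the span of the $Y_s,dY_s$, $s\in S$, is contractible.

d) If $t\in S$, the operator $a\mapsto Y_t\otimes a$ contracts the complex $({}_SD^q_\bullet,\sum(-1)^i\partial_i)$. Indeed, $\partial_0(Y_t\otimes a)=a$ and $\partial_{i+1}(Y_t\otimes a)=Y_t\otimes\partial_ia$, while $Y_t=0$ in $D_0$.

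Let $\Gamma_m$ be the simplicial module whose normalized complex is $k\xrightarrow{\,1\,}k$, in degrees $m+1$ and m. Over $\mathbf Z$, a contractible simplicial module which is free of finite rank in each dimension is a direct sum of $\Gamma_m$'s, by the Dold–Kan correspondence. By d) and extension of scalars, ${}_SD^q$ is such a sum for every k, when S is finite and non-empty.

**2.3.** For a simplicial module V, let $V(X)$ be the module of simplicial maps $X\to V$ whose values lie in a finitely generated simplicial submodule. This is a functor of X and of V, and it commutes with direct sums in V. A tensor product of two finitely generated simplicial modules is finitely generated, because $\Delta^a\times\Delta^b$ is finite. So a simplicial DGA gives, degree by degree, a DGA. We put

$$\mathcal D^*(X)=D(X)=\bigcup_{S\text{ finite}}{}_SD(X).$$

This is the algebra of [7, 3.9], where the maps in question are called "finite".

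Another example is $C_r=C^*(\Delta^r;k)$. The normalized complex of $C^q_\bullet$ vanishes above degree $q+1$. Hence $C^q_\bullet$ is finitely generated, and $C(X)$ is the usual cochain algebra $C^*(X)$.

**2.4. LEMMA.** *For each $t\in\mathbf Z$ there are a retraction $\rho_t$ of the complex D onto ${}_{\{t\}}D$ and an operator $h_t$ of degree $-1$, both commuting with faces and degeneracies, such that*

$$dh_t+h_td=1-\rho_t .$$

*Moreover, $h_t$ sends a monomial with support T into ${}_{T\cup\{t\}}D$.*

*Proof.* Define linear operators on E by

$$\rho(1)=1,\quad\rho(Y_s)=Y_t,\quad\rho(dY_s)=dY_t,\qquad \kappa(1)=\kappa(Y_s)=0,\quad\kappa(dY_s)=Y_s-Y_t .$$

Both preserve I, $\rho$ is a chain map, and $d\kappa+\kappa d=1-\rho$. Furthermore

$$\varepsilon\rho=\varepsilon,\qquad\varepsilon\kappa=0,\qquad\vartheta\rho=(\rho\otimes\rho)\vartheta,\qquad\vartheta\kappa=(\kappa\otimes1+\rho\otimes\kappa)\vartheta .$$

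Only the last identity needs a calculation. Evaluated on $dY_s$, it reads

$$Y_s\otimes Y_s-Y_t\otimes Y_t=(Y_s-Y_t)\otimes Y_s+Y_t\otimes(Y_s-Y_t).$$

On $D_r$, put

$$\rho_t=\rho^{\otimes(r+1)},\qquad h_t=\sum_{i=0}^r\rho^{\otimes i}\otimes\kappa\otimes1^{\otimes(r-i)}.$$

The four identities show that these operators commute with faces and degeneracies. The sum $dh_t+h_td$ telescopes to $1-\rho_t$. The assertion on supports is visible on the formulas. ∎

By composition, $\rho_t$ and $h_t$ act on $\mathcal D^*(X)$ for every X.

**2.5. THEOREM.** *Let $D'={}_{\{0\}}D$. The natural morphisms of DGAs*

$$\mathcal D^*(X)\longleftarrow D'(X)\longrightarrow(D'\otimes C)(X)\longleftarrow C^*(X)$$

*are chain homotopy equivalences.*

*Proof.* For the first arrow this is Lemma 2.4. For the other two, which form the classical comparison (cf. [5]), we use acyclic models. It suffices to show that $D'\to D'\otimes C\leftarrow C$ are homotopy equivalences of complexes of simplicial modules, and we may take $k=\mathbf Z$. In each bidegree the groups are free of finite rank, so we may pass to the duals.

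By 2.2 c) and the acyclicity of the simplex, the three duals are resolutions of the constant cosimplicial group $\mathbf Z$. Their terms are projective. The dual of $C^q$ is representable. The simplicial groups $(D')^q$ and $(D'\otimes C)^q$ are contractible, by 2.2 d) and Eilenberg–Zilber, so they are sums of $\Gamma_m$'s. The dual of $\Gamma_m$ corresponds to the projective cochain complex $\mathbf Z\xrightarrow{1}\mathbf Z$.

Our two maps therefore become morphisms of projective resolutions over the identity, hence homotopy equivalences. ∎

## 3. The reduced tensor product and the axioms.

**3.1.** An element z of $\mathcal D^*(X_1)\otimes\dots\otimes\mathcal D^*(X_n)$ has a value

$$z(x_1,\dots,x_n)\in D_{r_1}\otimes\dots\otimes D_{r_n}$$

on simplices $x_i\in X_i$ of dimensions $r_i$. Call a tensor product of monomials **separated** if their supports are pairwise disjoint.

As in [7, 4.6], the subcomplex $\mathcal D^*(X)\bar\otimes\mathcal D^*(Y)$ consists of the elements all of whose values are combinations of separated tensors. For n spaces, the **reduced tensor product** is the intersection of the subcomplexes obtained by putting $\bar\otimes$ in two places $i<j$, as in 1.1. Since tensors of monomials form a basis, the values of a reduced element are again combinations of separated tensors.

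The cup-product

$$m:\mathcal D^*(X_1)\otimes\dots\otimes\mathcal D^*(X_n)\longrightarrow\mathcal D^*(X_1\times\dots\times X_n)$$

sends $a_1\otimes\dots\otimes a_n$ to $\mathrm{pr}_1^*a_1\cdots\mathrm{pr}_n^*a_n$. Thus the value of $m(z)$ on $(x_1,\dots,x_n)$ is obtained by multiplying the factors of $z(x_1,\dots,x_n)$. By 2.2 b),

$$\text{if }z\text{ is reduced, the order of this multiplication is immaterial.}\tag{$*$}$$

**3.2. THEOREM.** *For arbitrary spaces $X_1,\dots,X_n$, the inclusion of the reduced tensor product in $\mathcal D^*(X_1)\otimes\dots\otimes\mathcal D^*(X_n)$ is a quasi-isomorphism.*

*Proof.* We show that the quotient is acyclic. Let z be an element such that $dz$ is reduced. For each $i<j$, write $dz$ as a finite sum of terms $w\otimes v$, with $w\in\mathcal D^*(X_i)\bar\otimes\mathcal D^*(X_j)$ and v in the other factors. The values of all these w involve only finitely many indices. Choose distinct integers $t_1,\dots,t_n$ which are not among them, and put

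$$P=\rho_{t_1}\otimes\dots\otimes\rho_{t_n},\qquad H=\sum_{i=1}^n\rho_{t_1}\otimes\dots\otimes\rho_{t_{i-1}}\otimes h_{t_i}\otimes1\otimes\dots\otimes1 .$$

Then $z-dHz=Pz+Hdz$. The element $Pz$ is reduced, since its i-th factor involves only the index $t_i$. Each term of H adds at most the index $t_i$ to a support in place i, so it keeps the values of every w separated. Hence $Hdz$ is reduced too, and z is a boundary in the quotient. ∎

**3.3. THEOREM.** *Let k be coherent. The modules $\mathcal D^q(X)$ are flat, and the axioms of* [7, 2.1] *hold:*

1. **Mayer–Vietoris.** *A pushout of spaces along an inclusion gives a pullback of DGAs, and an inclusion gives a surjection.*
2. **Homotopy and normalization.** *$\mathcal D^*(\mathrm{point})=k$, and $\mathcal D^*(X)\to\mathcal D^*(X\times\Delta^1)$ is a quasi-isomorphism.*
3. **Künneth.** *The cup-product is associative and unital. The map $\mathcal D^*(X)\otimes\mathcal D^*(Y)\to\mathcal D^*(X\times Y)$ is a quasi-isomorphism if X or Y is finite. The same holds if k is a field or $\mathbf Z$ and the groups $H_q(X;k)$ are finitely generated.*
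4. **Commutativity.** *On $\mathcal D^*(X)\bar\otimes\mathcal D^*(Y)$, the cup-product commutes with the exchange of X and Y.*
5. **Quasi-isomorphism.** *The conclusion of Theorem* 3.2.

*In particular, $\mathcal D^*(X)$ is a QDGA.*

*Proof.* The module $\Gamma_m(X)$ is that of normalized m-cochains on X. It is a product of copies of k, so it is flat by coherence. It also takes inclusions to surjections. By 2.2, both properties pass to ${}_SD^q(X)$ for S finite and non-empty, and then to the filtered union $\mathcal D^q(X)$.

The pullback property, the normalization, associativity and the unit are immediate from the definitions. The remaining assertions of 2 and 3 are classical for $C^*$, and Theorem 2.5 transports them to $\mathcal D^*$.

Axiom 4 and condition α) follow from $(*)$. Condition β) follows from 2.2 a), because the value of $(\mu\otimes1)z$ on $(x,y)$ is $(\mu\otimes1)(z(x,x,y))$. Axiom 5 and condition γ) are Theorem 3.2. ∎

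**3.4. COROLLARY.** *Let k be a field or $\mathbf Z$, and suppose the groups $H_q(X;k)$ finitely generated. Then the functors*

$$n\mapsto\mathcal D^*(X)^{\bar\otimes n}\qquad\text{and}\qquad n\mapsto C^*(X^n)$$

*on* Fin *are joined by a zigzag of quasi-isomorphisms of functors with flat values.*

*Proof.* The cup-product $\mathcal D^*(X)^{\bar\otimes n}\to\mathcal D^*(X^n)$ is a quasi-isomorphism by axioms 3 and 5. It is natural on Fin by $(*)$. Indeed, for $f:\{1,\dots,n\}\to\{1,\dots,l\}$, the two composites to be compared are given on $(x_1,\dots,x_l)$ by multiplying the factors of $z(x_{f(1)},\dots,x_{f(n)})$ in two orders. Now apply Theorem 2.5 to the spaces $X^n$. ∎

## 4. Chains on the powers of a space. Function spaces.

In this section and in 5.1–5.5, $k=\mathbf F_p$ and homology has coefficients in k.

**4.1.** We work in the abelian category of contravariant functors from Fin to vector spaces. A space X gives a chain complex $M(X):n\mapsto C_*(X^n)$ in this category.

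If K is finite, the term $M_q(K):n\mapsto k[(K_q)^n]$ is the linearization of the functor represented by the finite set $K_q$. By Yoneda's lemma, **$M(K)$ is a complex of projectives**, concentrated in degrees $\ge0$.

Call a Kan complex **p-finite** if it has finitely many components and all its homotopy groups are finite p-groups. Infinitely many of these groups may be non-zero. If Z is p-finite and K is finite, the function space $Z^K$ is p-finite. Indeed, attaching an n-cell to K gives a fibration of function spaces whose fibres are empty or equivalent to n-fold loop spaces of Z.

The shuffle product and evaluation give maps

$$C_*(Z^K)\otimes C_*(K^n)\to C_*(Z^K\times K^n)\to C_*(Z^n).$$

They define a chain map, natural in K,

$$\lambda_K:C_*(Z^K)\longrightarrow\operatorname{Hom}(M(K),M(Z)),$$

where Hom is the complex of natural transformations. It sends a vertex $f:K\to Z$ to $M(f)$.

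**4.2.** For a cosimplicial chain complex, Tot denotes the total complex formed with products. It preserves termwise quasi-isomorphisms. We use the Eilenberg–Moore theorem in Rector's form [14].

*Let $U\to B\leftarrow V$ be maps of p-finite spaces, the second being a fibration. Let $r\mapsto U\times B^r\times V$ be the cosimplicial space whose cofaces are given by these maps and the diagonals. Then*

$$C_*(U\times_BV)\longrightarrow\operatorname{Tot}\,[\,r\mapsto C_*(U\times B^r\times V)\,]$$

*is a quasi-isomorphism.*

For connected B this is Dwyer's convergence theorem [6]; see also [16] and [18, Appendix A] for general fibre squares. Its hypothesis is that $\pi_1B$ acts nilpotently on the homology of the fibre, which is automatic for a finite p-group.

In general, let $B_i$ be the components of B, and $U_i,V_i$ their preimages. The $E^2$-term $\operatorname{Cotor}^{H_*B}(H_*U,H_*V)$ is the sum of the corresponding terms for the $B_i$. So the inclusion of $\coprod_i U_i\times B_i^\bullet\times V_i$ is an isomorphism on $E^2$, and hence on the homology of Tot.

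**4.3. THEOREM** (cf. [12, 0.3]). *If K is finite and Z is p-finite, $\lambda_K$ is a quasi-isomorphism.*

*Proof.* A weak equivalence $K\to K'$ of finite spaces induces a weak equivalence $Z^{K'}\to Z^K$. By projectivity it also induces a homotopy equivalence $M(K)\to M(K')$. So the statement holds for K if and only if it holds for $K'$.

We use induction on $\dim K$. If K is discrete, the inclusion $M_0(K)\to M(K)$ is a homotopy equivalence. Yoneda's lemma identifies $\operatorname{Hom}(M_0(K),M(Z))$ with $C_*(Z^K)$, and $\lambda_K$ followed by restriction is the identity.

If $\dim K=e>0$, write $K=L\cup_{\partial Q}Q$, where L is the $(e-1)$-skeleton and Q is a finite disjoint union of e-simplices. Consider the simplicial object

$$W_r=L\sqcup\underbrace{\partial Q\sqcup\dots\sqcup\partial Q}_{r}\sqcup Q,$$

augmented to K. Its outer faces use $\partial Q\to L$ and $\partial Q\to Q$, and its inner faces identify adjacent copies of $\partial Q$. We have a commutative diagram

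$$\begin{array}{ccc}
C_*(Z^K)&\xrightarrow{\ \lambda_K\ }&\operatorname{Hom}(M(K),M(Z))\\
\downarrow&&\downarrow\\
\operatorname{Tot}C_*(Z^{W_\bullet})&\longrightarrow&\operatorname{Tot}\operatorname{Hom}(M(W_\bullet),M(Z)).
\end{array}$$

The bottom arrow is a quasi-isomorphism by induction, since collapsing each simplex of Q to a point makes $W_r$ of dimension $<e$. The left arrow is a quasi-isomorphism by 4.2, applied to $Z^L\to Z^{\partial Q}\leftarrow Z^Q$.

For the right arrow, fix q. The simplicial set $r\mapsto(W_r)_q$ is a graph. Its vertex set is $L_q\sqcup Q_q$, and an edge joins each element of $(\partial Q)_q\subset Q_q$ to its image in $L_q$. The components are stars, one for each element of $K_q$. So the augmentation to $K_q$ is a weak equivalence, and so are its cartesian powers.

The total complex of the first quadrant bicomplex $M(W_\bullet)$ therefore maps to $M(K)$ by a quasi-isomorphism. Both are non-negatively graded complexes of projectives, so this map is a homotopy equivalence. Applying $\operatorname{Hom}(-,M(Z))$ to it gives the right arrow.

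Three arrows of the square are thus quasi-isomorphisms, and so is $\lambda_K$. ∎

**4.4. COROLLARY.** *Under the same hypotheses, every morphism $M(K)\to M(Z)$ in the derived category is a linear combination of the morphisms $M(f)$, where f runs through the finite set $[K,Z]$ of homotopy classes.*

*Proof.* By projectivity, these morphisms form the group $H_0\operatorname{Hom}(M(K),M(Z))$, which is $H_0(Z^K)$. ∎

## 5. Homotopy type.

**5.1.** Let Y be connected, with every $H_q(Y)$ finite. Put $R=\mathbf F_p$, and let

$$Y\longrightarrow R_\infty Y=\varprojlim R_sY\longrightarrow\dots\longrightarrow R_1Y\longrightarrow R_0Y=RY$$

be the Bousfield–Kan tower [3, Ch. I]. It is a tower of fibrations of Kan complexes. We use three standard facts.

a) The map $Y\to R_0Y$ is injective in homology. Indeed, $k[Y]\to k[RY]$ has a linear retraction.

b) Each $R_sY$ is p-finite. Indeed, $\pi_*RY=\tilde H_*Y$, so by Serre's finiteness theorem the iterates $R^jY$ are p-finite. The fibre of $R_sY\to R_{s-1}Y$ is connected, and its homotopy groups embed in homotopy groups of $R^{s+1}Y$ [3, I.6 and X.6].

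c) The functor $R_\infty$ takes homology isomorphisms between arbitrary spaces to homotopy equivalences [3, I.5.5].

The space Y is **good** if $Y\to R_\infty Y$ is a homology isomorphism, and **p-complete** if this map is a weak equivalence. Nilpotent spaces are good [3, VI.5].

The nilpotent p-complete spaces of finite type in [7, 7.17] are those built from a Postnikov tower with fibres $K(\mathbf Z/p,n)$ or $K(\hat{\mathbf Z}_p,n)$, finitely many for each n. They are p-complete in the present sense [3, VI.5], and their mod p homology groups are finite.

**5.2.** In 5.2–5.4, X and Y are connected spaces with finite mod p homology groups, and

$$\varphi:M(X)\longrightarrow M(Y)$$

is an isomorphism in the derived category.

Choose finite subspaces $K_0\subset K_1\subset\cdots$ of X such that $H_q(K_s)\to H_q(X)$ is onto for $q\le s$, and such that the kernel of $H_*(K_s)\to H_*(X)$ dies in $K_{s+1}$. Only finitely many simplices are needed at each step. The inclusion of $X'=\bigcup K_s$ in X is then a homology isomorphism.

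Write $\pi$ for the projections onto $R_0Y$. Call a map $f:K_s\to R_sY$ **faithful** if every homology class of $K_s$ killed by $\pi f$ is zero in X.

**5.3. LEMMA.** *For each s there is a faithful map $K_s\to R_sY$.*

*Proof.* Let $f_1,\dots,f_m$ represent all the elements of $[K_s,R_sY]$, and suppose that none is faithful. Choose homogeneous classes $u_i\in H_*(K_s)$ which are non-zero in X and satisfy $(\pi f_i)_*u_i=0$. Put

$$u=u_1\times\dots\times u_m\in H_*(K_s^m).$$

By Corollary 4.4, the composite $M(K_s)\to M(X)\xrightarrow{\varphi}M(Y)\to M(R_sY)$ has the form $\sum c_iM(f_i)$. Composing with $M(\pi)$ and evaluating at the integer m, we see that

$$H_*(K_s^m)\longrightarrow H_*(X^m)\xrightarrow{\ \cong\ }H_*(Y^m)\longrightarrow H_*((R_0Y)^m)$$

sends u to

$$\sum_i c_i\,(\pi f_i)_*u_1\times\dots\times(\pi f_i)_*u_m=0 .$$

But by the Künneth formula, u has non-zero image in $H_*(X^m)$, and the last arrow is injective by 5.1 a). This is a contradiction. ∎

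**5.4. THEOREM.** *Let X and Y be connected spaces with finite mod p homology groups, Y being good. If $M(X)$ and $M(Y)$ are isomorphic in the derived category, then $R_\infty X\simeq R_\infty Y$.*

*Proof.* We use the usual compactness argument (cf. [17]). Restriction and projection define Kan fibrations

$$(R_{s+1}Y)^{K_{s+1}}\longrightarrow(R_sY)^{K_s},$$

which take faithful maps to faithful maps. For each s, the faithful homotopy classes form a finite set, which is non-empty by Lemma 5.3. So there is a compatible sequence of such classes.

Lifting successively along the fibrations, we choose strictly compatible representatives. They define a map $g:X'\to R_\infty Y$.

A homology class of $X'$ killed by g comes from some $K_s$ and dies in $R_0Y$. By faithfulness it is zero in X, hence in $X'$. So $g_*$ is injective. Since

$$H_q(X')\cong H_q(X)\cong H_q(Y)\cong H_q(R_\infty Y)$$

and these groups are finite, $g_*$ is bijective. The three maps

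$$X\longleftarrow X'\longrightarrow R_\infty Y\longleftarrow Y$$

are thus homology isomorphisms, and 5.1 c) concludes the proof. ∎

We can now prove Karoubi's theorem [7, 7.17].

**5.5. THEOREM.** *Let X and Y be connected, nilpotent, p-complete spaces of finite type. If $\mathcal D^*(X)$ and $\mathcal D^*(Y)$ are joined by a zigzag of quasi-isomorphisms of QDGAs over $\mathbf F_p$, then X and Y have the same homotopy type.*

*Proof.* By Lemma 1.2 and Corollary 3.4, the functors $n\mapsto C^*(X^n)$ and $n\mapsto C^*(Y^n)$ are joined by a zigzag of quasi-isomorphisms. Take linear duals. As the groups $H_q(X^n)$ are finite, the map from $M(X)$ to its double dual is a quasi-isomorphism, and likewise for Y.

Hence $M(X)\cong M(Y)$ in the derived category, and Theorem 5.4 gives

$$X\simeq R_\infty X\simeq R_\infty Y\simeq Y.\qquad ∎$$

**5.6. COROLLARY.** *Let X and Y be connected nilpotent spaces with finitely generated integral homology groups. Suppose that $\mathcal D^*(X)$ and $\mathcal D^*(Y)$ are joined by a zigzag of quasi-isomorphisms of flat QDGAs over $\mathbf Z$. Then the p-completions of X and Y are equivalent for every p. If their homotopy groups are finite, then $X\simeq Y$.*

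*Proof.* Lemma 1.2 and Corollary 3.4 join $n\mapsto C^*(X^n;\mathbf Z)$ to $n\mapsto C^*(Y^n;\mathbf Z)$ through functors with torsion-free values. Reduction mod p preserves these quasi-isomorphisms. We then dualize and apply Theorem 5.4 as above. Finally, a nilpotent space with finite homotopy groups is the product of its p-completions. ∎

**5.7. Remarks.** Theorem 5.5 contains [7, 7.18], and Corollary 5.6 contains the extension of that statement to $k=\mathbf Z$. Mandell's integral theorem for arbitrary nilpotent spaces of finite type [11], whose announcement is quoted in [7, 7.20], is not reproved here.

The proof of 5.5 uses nilpotence only through 5.1. The theorem therefore holds for all connected p-complete spaces with finite mod p homology groups.
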